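\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\To}{\Rightarrow}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\UN}{\mathrm{UN}^\infty}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Labelings for Probabilistic Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local conditions under which the result of a probabilistic rewrite
system is independent of the scheduler. Newman's lemma fails for almost surely
terminating systems, and Faggian asked what takes its place. We give two
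answers. The first is a decreasing diagrams theorem in which closing steps are
charged according to their probability. It needs no termination assumption and
is complete for countable systems. The second is a sharp form of Newman's
lemma: local confluence suffices if the probability of surviving $n$ steps is
$o(2^{-n})$, but not if it is $O(2^{-n})$. For term rewriting, suitable
labelings reduce the first criterion to critical peaks. As an application we
settle a question of Kassing, Frohn, and Giesl on innermost almost-sure
termination of overlay systems.
\end{abstract}

\section{Introduction}

In a probabilistic rewrite system a scheduler selects a redex and a rule, and
chance selects the outcome. The result is a distribution on normal forms, in
general reached only in the limit, and one wants it to be independent of the
scheduler. Without probabilities the standard tool is Newman's
lemma~\cite{N42}. D\'iaz-Caro and Mart\'inez~\cite{DM18} carried it over to
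probabilistic systems without infinite computations, and also proved a diamond
criterion.

The natural notion of termination, however, is almost-sure termination (AST),
and Faggian showed that Newman's lemma fails for it. She asked whether another
formulation survives and, more generally, which local properties guarantee a
unique limit~\cite{F22}. Her own conditions, based on random descent, apply
when all schedulers produce normal forms at the same speed. The missing lemma
has been an obstacle elsewhere. Kassing, Frohn, and Giesl~\cite{KFG24} proved
that innermost AST implies AST for linear non-overlapping systems. They left
open whether locally confluent overlay systems can take the place of
non-overlapping ones, as they do in Gramlich's theorem~\cite{G95}.

Van Oostrom's decreasing diagrams~\cite{vO94} replace termination of a system
by well-foundedness of labels on its steps. Zankl, Felgenhauer, and
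Middeldorp~\cite{ZFM15} isolated conditions on a labeling that make all
non-critical peaks decreasing and that survive lexicographic combination. We
take this idea to probabilistic rewriting. Labels are supplemented by weights,
and a closing step whose label is not smaller is admitted if its expected
weight is small. Tilings then no longer terminate, so soundness needs a new
proof, which we base on harmonic functions.

Our main results concern \emph{limit confluence}, the property that no step
changes the maximal probability of any normal form. It implies uniqueness of
limits and is equivalent to it under AST.
\begin{itemize}
\item A countable system is limit confluent if and only if its local peaks are
decreasing for some labeling (Theorems~\ref{thm:sound}
and~\ref{thm:complete}).
\item For every bound $k \geqslant 2$ on the length of joins, including
$k=\infty$, we find the exact rate of termination at which Newman's lemma
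breaks down (Theorem~\ref{thm:newman}).
\item For left-linear term rewrite systems that do not duplicate probabilistic
redexes, it is enough to label the critical peaks (Theorem~\ref{thm:cp}).
\item The question of \cite{KFG24} has a negative answer, even if local
confluence is strengthened to limit confluence. For bounded expected runtime,
limit confluence does suffice while local confluence does not
(Theorems~\ref{thm:neg} and~\ref{thm:pos}).
\end{itemize}
The following system is outside the scope of the criteria in
\cite{DM18,F22}, but two labels show it limit confluent.

\begin{example}\label{ex:coins}
A fair and a biased coin can each be tossed directly or simulated by the other.
\begin{align*}
1&\colon \m{fair} \to \m{cmp}(\m{bias},\m{bias}) &
5&\colon \m{cmp}(\m T,\m F) \to \m T &
9&\colon \m{sel}(\m T,x) \to \m T\\
2&\colon \m{fair} \to \tfrac12\m T + \tfrac12\m F &
6&\colon \m{cmp}(\m F,\m T) \to \m F &
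10&\colon \m{sel}(\m F,\m T) \to \m F\\
3&\colon \m{bias} \to \m{sel}(\m{fair},\m{fair}) &
7&\colon \m{cmp}(\m T,\m T) \to \m{fair} &
11&\colon \m{sel}(\m F,\m F) \to \m{bias}\\
4&\colon \m{bias} \to \tfrac23\m T + \tfrac13\m F &
8&\colon \m{cmp}(\m F,\m F) \to \m{fair}
\end{align*}
A scheduler that uses only rules 1 and 3 never terminates, and neither critical
peak closes in one step.
\end{example}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:abstract} treats
abstract systems and Section~\ref{sec:terms} term rewriting. We compare the
results with each other and with the literature in Section~\ref{sec:assess},
and conclude in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Notions from term rewriting not defined here can be found in~\cite{BN98}.

Let $A$ be a countable set. A \emph{measure} is a function
$m\colon A \to [0,\infty)$ with finite support, and a \emph{distribution} is a
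measure of mass $1$. We write measures as formal sums of elements of $A$. For
$G\colon A \to \mathbb{R}$ we put $G(m) = \sum_a m(a)\,G(a)$.

A \emph{probabilistic abstract rewrite system} (PARS) on $A$ is a set $\Lambda$
of steps $e\colon a \to \mu$, where the source $a$ is in $A$ and the target
$\mu$ is a distribution. The set $\NF$ of normal forms consists of the elements
that are not the source of a step. A \emph{local peak} is a pair of steps with
the same source. A \emph{parallel step} has the form
\[
m_0 + \sum\nolimits_i p_i\,a_i \;\To\; m_0 + \sum\nolimits_i p_i\,\mu_i
\]
for a measure $m_0$, finitely many (possibly no) steps
$e_i\colon a_i \to \mu_i$, and masses $p_i > 0$. It is \emph{full} if $m_0$ is
supported on $\NF$. A \emph{reduction} is a finite sequence of parallel steps.
We write $\To_X^*$ if only steps from $X \subseteq \Lambda$ are used.
Reductions can be scaled and added. For a function $k$ on steps and a
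reduction $R$, we let $k(R)$ be the sum of the values $p_i\,k(e_i)$ over all
parallel steps of $R$.

Along a sequence $m = m_1 \To m_2 \To \cdots$ the mass of a normal form never
decreases. The function $u \mapsto \sup_n m_n(u)$ on $\NF$ is a \emph{limit}
of $m$. A PARS is \emph{AST} if every sequence of full steps from an element
has a limit of mass $1$. It is $\UN$ if every element has a pointwise greatest
limit.

A bounded function $G$ is \emph{$X$-superharmonic} if $G(a) \geqslant G(\mu)$
for all steps $a \to \mu$ in $X$. It is \emph{$X$-subharmonic} if $-G$ is
$X$-superharmonic, and \emph{$X$-harmonic} if both hold. We omit $X$ if
$X = \Lambda$. The \emph{envelope} of $G$ is
\[
G^X(a) = \sup\,\{G(m) \mid a \To_X^* m\}.
\]
The first item below is standard in gambling theory~\cite{DS65}.

\begin{lemma}\label{lem:env}
Let $G$ and $H$ be bounded.
\begin{enumerate}
\item $G^X$ is the least $X$-superharmonic function above $G$, and
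$G^X(m) = \sup\,\{G(m') \mid m \To_X^* m'\}$ for all measures $m$.
\item If $G$ is $X$-subharmonic and $H^X$ is $X$-harmonic then
$(G+H)^X = G^X + H^X$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Adding nearly optimal reductions from the elements of $m$ shows that the
supremum is at least $G^X(m)$. For $m$ the target of a step, this shows that
$G^X$ is $X$-superharmonic. An $X$-superharmonic function does not increase
along $\To_X^*$, which gives minimality and the other inequality.

2. The inequality $\leqslant$ is clear. Choose $a \To_X^* m$ with
$G(m) \geqslant G^X(a) - \varepsilon$ and then $m \To_X^* m'$ with
$H(m') \geqslant H^X(m) - \varepsilon = H^X(a) - \varepsilon$. As
$G(m') \geqslant G(m)$, the claim follows.
\end{proof}

For $u \in \NF$ let $v_u$ be the envelope, with respect to $\Lambda$, of the
indicator function of $u$. Thus $v_u(a)$ is the supremum of the probabilities
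of reaching $u$ from $a$. We write $v(m)$ for the function $u \mapsto v_u(m)$.
A PARS is \emph{limit confluent} if every $v_u$ is harmonic.

\begin{lemma}\label{lem:un}
\mbox{}
\begin{enumerate}
\item In a limit confluent PARS, $v(a)$ is the greatest limit of $a$ and of
each of its reducts. Every limit of $a$ of mass $1$ equals $v(a)$.
\item If every element has a limit of mass $1$, in particular under AST, then
$\UN$ implies limit confluence.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $a \To^* m$. Then $v(m) = v(a)$, and every limit of $m$ is below $v(m)$.
Enumerate the pairs $(u,j)$ with $u \in \NF$ and $j \geqslant 1$. Starting
from $m$, extend the reduction at stage $(u,j)$ until $u$ has mass at least
$v_u(a) - 1/j$. This is possible because $v_u$ is constant along reductions.
The resulting limit is $v(a)$. Hence $v(a)$ has mass at most $1$, and the last
claim follows.

2. The greatest limit of $a$ is $v(a)$, and it has mass $1$. For a step
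$a \to \mu$, the function $v(\mu)$ is a limit of $a$ of mass $1$ and hence
equals $v(a)$.
\end{proof}

\section{Labelings for Probabilistic Steps}\label{sec:abstract}

We first define decreasing peaks and prove that they yield limit confluence
(Section~\ref{sec:dec}). The converse is shown in Section~\ref{sec:compl}.
Section~\ref{sec:newman} replaces the labels by a rate of termination.

\subsection{Decreasing peaks}\label{sec:dec}

\begin{definition}
A \emph{labeling} of a PARS consists of
\begin{itemize}
\item a function $\ell\colon \Lambda \to W$, together with a preorder
$\geqslant$ and a well-founded order $>$ on $W$ such that
${\geqslant}\cdot{>}\cdot{\geqslant} \subseteq {>}$,
\item a \emph{weight} function $w\colon \Lambda \to [1,\infty)$ and a constant
$0 < \theta < 1$.
\end{itemize}
A \emph{bound} is a superharmonic function $h\colon A \to [0,1]$ that equals
$1$ on $\NF$. We put $\|m - m'\|_h = \sum_a h(a)\,|m(a) - m'(a)|$.
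\end{definition}

Unless stated otherwise, $w$ and $h$ are constantly $1$. A smaller bound lets
us disregard elements that are unlikely to reach a normal form.

\begin{definition}\label{def:dec}
Let $o\colon a \to \nu$ and $e\colon a \to \mu$ form a local peak. A step is
\emph{free} if its label is smaller than $\ell(o)$ or smaller than $\ell(e)$.
Let $c$ be $0$ on free steps and equal to $w$ on all others. A
\emph{residual of $e$ after $o$} is a reduction $R_1\,P\,R_2$ from $\nu$, where
$P$ is one parallel step, such that
\begin{enumerate}
\item all steps in $R_1$ have labels smaller than $\ell(o)$,
\item every step $e'$ in $P\,R_2$ is free or satisfies
$\ell(e) \geqslant \ell(e')$, and
\item $c(P) + c(R_2)/\theta \leqslant w(e)$.
\end{enumerate}
The peak is \emph{decreasing} if for every $\varepsilon > 0$ there are a
residual $\nu \To^* \nu'$ of $e$ after $o$ and a residual $\mu \To^* \mu'$ of
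$o$ after $e$ with $\|\nu' - \mu'\|_h \leqslant \varepsilon$.
\end{definition}

With unit weights, only free steps in $R_2$, and $\nu' = \mu'$, this is the
usual shape of a decreasing diagram. In general $R_2$ may repeat the label of
$e$ any number of times, provided it does so with small probability.

\begin{theorem}\label{thm:sound}
If all local peaks of a PARS are decreasing, for one labeling and one bound,
then the PARS is limit confluent.
\end{theorem}
\begin{proof}
Let $\BB$ be the vector space of functions $G$ with $|G| \leqslant K h$ for
some constant $K$. For such $G$ we have
$|G(m) - G(m')| \leqslant K\|m - m'\|_h$. Because $h$ is superharmonic, $\BB$
is closed under envelopes.

The \emph{level} of a step is the ordinal rank of its label with respect to
$>$. By compatibility, if $\ell(e) \geqslant \ell(e')$ then the level of $e$ is
at least that of $e'$. Let $\Lambda_\lambda$ be the set of steps of level below
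$\lambda$, and write $G^\lambda$ for the envelope with respect to
$\Lambda_\lambda$. Call $G \in \BB$ \emph{$\lambda$-ascending} if
\[
G(a) \leqslant G^\gamma(\nu) \quad
\text{for every step $a \to \nu$ of level $\gamma < \lambda$.}
\]
Every $\Lambda_\lambda$-subharmonic function in $\BB$ is $\lambda$-ascending.
We prove by induction on $\lambda$:
\begin{quote}
$(H_\lambda)$\quad If $G$ and $H$ are $\lambda$-ascending then $G^\lambda$ is
$\Lambda_\lambda$-harmonic and $(G+H)^\lambda = G^\lambda + H^\lambda$.
\end{quote}
This suffices, because the indicator function of a normal form is subharmonic
and belongs to $\BB$, and $\Lambda_\lambda = \Lambda$ for large $\lambda$.

The case $\lambda = 0$ is trivial. If $\lambda$ is a limit ordinal then
$G^\lambda$ is the increasing limit of the $G^\gamma$ with $\gamma < \lambda$,
since a reduction uses finitely many steps. Both claims pass to the limit, as
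targets have finite support.

Now assume $(H_\lambda)$. Let $C = \Lambda_\lambda$, let $T$ be the set of
steps of level $\lambda$, and let $X = C \cup T$.

\smallskip\noindent
\emph{Step 1: an estimate.}
Let $g \in \BB$ be $C$-harmonic. For $e\colon a \to \mu$ in $T$ put
$k(e) = \max\,(0,\,g(a) - g(\mu))$, and let $k$ be $0$ on $C$. Define
\begin{align*}
M &= \sup\,(\{0\} \cup \{k(e)/w(e) \mid e \in T\}),\\
F(a) &= \sup\,(\{0\} \cup \{k(e) - \theta M w(e) \mid
  \text{$e \in T$ has source $a$}\}).
\end{align*}
If $|g| \leqslant Kh$ then $k(e) \leqslant 2Kh(a)$, so $M$ is finite and
$F \in \BB$. If $F = 0$ then $M \leqslant \theta M$, hence $M = 0$. So
\begin{equation}\label{eq:zero}
F = 0 \quad\text{implies that $g$ is $T$-subharmonic.}
\end{equation}
Let $o\colon a \to \nu$ have level $\gamma$. Suppose that either
$\gamma < \lambda$, or $\gamma = \lambda$ and $g$ is $T$-superharmonic. We
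claim that
\begin{equation}\label{eq:main}
F(a) \leqslant g(a) - g(\nu) + F^\gamma(\nu).
\end{equation}
The right-hand side is nonnegative. Take $e\colon a \to \mu$ in $T$, and
residuals $R_1\,P\,R_2\colon \nu \To^* \nu'$ and $\mu \To^* \mu'$ as in
Definition~\ref{def:dec}. The first residual uses only steps from $X$. Its part
$R_1$ uses only $\Lambda_\gamma$, and its $T$-steps are not free. If $m$ is the
source of $P$, we therefore have
\[
k(P) \leqslant \theta M c(P) + F(m), \qquad
k(R_2) \leqslant M c(R_2), \qquad
F(m) \leqslant F^\gamma(\nu).
\]
With condition~3 of Definition~\ref{def:dec} this gives
\[
g(\nu) - g(\nu') \leqslant k(P) + k(R_2) \leqslant
\theta M w(e) + F^\gamma(\nu).
\]
The second residual uses only $C$ if $\gamma < \lambda$ and only $X$ if
$\gamma = \lambda$. In both cases
$g(\mu) \geqslant g(\mu') \geqslant g(\nu') - K\varepsilon$. Letting
$\varepsilon$ tend to $0$ we obtain
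\[
g(a) - g(\mu) - \theta M w(e) \leqslant g(a) - g(\nu) + F^\gamma(\nu),
\]
and \eqref{eq:main} follows. For $\gamma < \lambda$ we have $g(a) = g(\nu)$, so
$F$ is always $\lambda$-ascending.

\smallskip\noindent
\emph{Step 2: if $G$ is $(\lambda+1)$-ascending then $G^\lambda$ is
$X$-subharmonic.}
By $(H_\lambda)$ the function $g = G^\lambda$ is $C$-harmonic. Let $F$ be as in
Step~1. Every step $e\colon a \to \mu$ in $T$ satisfies
$G(a) \leqslant g(\mu)$, so $k(e) \leqslant g(a) - G(a)$. Hence
$G + F \leqslant g$. Using $(H_\lambda)$ again,
\[
g + F^\lambda = (G+F)^\lambda \leqslant g^\lambda = g.
\]
Thus $F = 0$, and \eqref{eq:zero} applies.

\smallskip\noindent
\emph{Step 3: if $f \in \BB$ is $X$-subharmonic then $g = f^X$ is
$X$-harmonic.}
The function $-g$ is $(\lambda+1)$-ascending. By $(H_\lambda)$ and Step~2, the
function $g' = -(-g)^\lambda$ is $C$-harmonic and $X$-superharmonic. Clearly
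$g' \leqslant g$. Since $-f$ is $C$-superharmonic and above $-g$, we have
$g' \geqslant f$. Minimality of $g$ yields $g = g'$, so $g$ is $C$-harmonic.

Let $F$ be as in Step~1 for this $g$. Now \eqref{eq:main} holds for all steps
in $X$. As $g$ is $C$-harmonic, $(F-g)^\gamma = F^\gamma - g$ for
$\gamma \leqslant \lambda$. So \eqref{eq:main} says that $F - g$ is
$(\lambda+1)$-ascending, and by Step~2 the function $g - F^\lambda$ is
$X$-superharmonic.

For $e\colon a \to \mu$ in $T$ we have
$g(\mu) \geqslant f(\mu) \geqslant f(a)$, hence $F \leqslant g - f$. Because
$g - f$ is $C$-superharmonic, also $F^\lambda \leqslant g - f$. Thus
$g - F^\lambda$ is an $X$-superharmonic function above $f$. Minimality of $g$
forces $F = 0$, and by \eqref{eq:zero} the function $g$ is $X$-harmonic.

\smallskip\noindent
\emph{Step 4: $(H_{\lambda+1})$ holds.}
Let $G$ and $H$ be $(\lambda+1)$-ascending. By Steps~2 and~3, the functions
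$G^X = (G^\lambda)^X$ and $H^X = (H^\lambda)^X$ are $X$-harmonic. Finally,
$(H_\lambda)$ and Lemma~\ref{lem:env}(2) give
\[
(G+H)^X = ((G+H)^\lambda)^X = (G^\lambda + H^\lambda)^X = G^X + H^X.
\qedhere
\]
\end{proof}

For the constant bound, the proof also controls computations that never reach
a normal form.

\begin{corollary}\label{cor:approx}
Suppose all local peaks are decreasing for $h = 1$. If $a \To^* m_1$ and
$a \To^* m_2$ then $m_1$ and $m_2$ have reducts at arbitrarily small distance.
\end{corollary}
\begin{proof}
The sets $K_1$ and $K_2$ of reducts of $m_1$ and $m_2$ are convex. Suppose
their distance is positive. By the Hahn--Banach theorem there is a bounded $G$
with $\inf_{K_1} G > \sup_{K_2} G$. The function $f = -(-G)^\Lambda$ is
subharmonic and below $G$. So $f^\Lambda$ is harmonic by $(H_\lambda)$, and
\[
\inf\nolimits_{K_1} G = f(m_1) \leqslant f^\Lambda(m_1) = f^\Lambda(m_2)
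\leqslant G^\Lambda(m_2) = \sup\nolimits_{K_2} G,
\]
a contradiction.
\end{proof}

\subsection{Completeness}\label{sec:compl}

A \emph{strategy} is a set of steps that contains exactly one step for each
reducible element. It defines a Markov chain on $A$. We use the following
result on countable Markov decision processes.

\begin{theorem}[Ornstein~\cite{O69}]\label{thm:ornstein}
For every PARS on a countable set and every $\varepsilon > 0$ there is a
strategy that, from every element, reaches $\NF$ with probability at least
$1-\varepsilon$ times the supremum over all schedulers. \qed
\end{theorem}

\begin{theorem}\label{thm:complete}
Every limit confluent PARS has a bound and a labeling, with labels $0 < 1$ and
unit weights, for which all local peaks are decreasing.
\end{theorem}
\begin{proof}
Let $h = \sum_u v_u$. By Lemma~\ref{lem:un}, $h(a)$ is the maximal probability
of reaching $\NF$ from $a$, so $h$ is a bound. Theorem~\ref{thm:ornstein}
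provides a strategy $S$ whose probability $q$ of reaching $\NF$ satisfies
$q \geqslant h/2$. Label the steps of $S$ by $0$ and all others by $1$.

Let $m^{(n)}$ be the result of $n$ full $S$-steps from a distribution $m$. We
have $q(m^{(n)}) = q(m)$, and the mass of $m^{(n)}$ on $\NF$ tends to $q(m)$.
Hence $\sum_{b \notin \NF} m^{(n)}(b)\,q(b)$ tends to $0$, and so does
\[
\delta_n(m) = \sum\nolimits_{b \notin \NF} m^{(n)}(b)\,h(b).
\]
Since $v_u(m) = v_u(m^{(n)})$ for all $u$, we also have
$\sum_u |v_u(m) - m^{(n)}(u)| = \delta_n(m)$.

Consider a local peak of distinct steps with targets $\nu$ and $\mu$. As
$v(\nu) = v(\mu)$, we get
\[
\|\nu^{(n)} - \mu^{(n)}\|_h \leqslant 2\delta_n(\nu) + 2\delta_n(\mu),
\]
which tends to $0$. One of the two steps has label $1$. So all $S$-steps are
free, and the peak is decreasing.
\end{proof}

\subsection{Measuring the rate of termination}\label{sec:newman}

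For a function $f \geqslant 0$ let $(Qf)(a) = \sup\,\{f(\mu) \mid a \to \mu\}$,
with value $0$ on normal forms. Let $\tau_0$ be the indicator function of
$A \setminus \NF$ and $\tau_n = Q^n\tau_0$. Then $\tau_n(a)$ is the supremum of
the probabilities of being reducible after $n$ full steps from $a$.

Let $k \in \{2,3,\dots,\infty\}$. A PARS is \emph{$k$-joinable} if the two
targets of every local peak have reducts at arbitrarily small distance that are
reached in at most $k$ parallel steps each. It is \emph{locally confluent} if
they have a common reduct. Local confluence implies $\infty$-joinability. So
does the existence of a common limit of mass $1$, which is the hypothesis
considered in~\cite{F22}.

Let $r_k$ be the positive solution of $\sum_{j=1}^k r^j = 1$. Thus
$r_2 = (\sqrt5 - 1)/2$, and the $r_k$ decrease to $r_\infty = 1/2$.

\begin{theorem}\label{thm:newman}
A $k$-joinable PARS is limit confluent if $\tau_n(a) = o(r_k^{\,n})$ for every
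element $a$. For no $k$ can $o$ be replaced by $O$. For $k = \infty$ this is so
even for locally confluent systems.
\end{theorem}
\begin{proof}
Fix $u \in \NF$ and let $r = r_k$. For $e\colon a \to \mu$ put
$d(e) = v_u(a) - v_u(\mu) \geqslant 0$. Let $D(a)$ be the supremum of $d$ over
the steps from $a$, and $0$ if there are none. Then $D \leqslant \tau_0$, and
we must show $D = 0$.

Let $L_j = D + QD + \dots + Q^{j-1}D$. A reduction $R$ of length $j$ from $m$
satisfies $d(R) \leqslant L_j(m)$. This follows by induction on $j$, since
$L_{j-1} \leqslant L_j$ and $d(e) + L_{j-1}(\mu) \leqslant L_j(a)$ for every
step $e\colon a \to \mu$.

For a peak $o\colon a \to \nu$, $e\colon a \to \mu$ with reducts $\nu'$ and
$\mu'$ at distance at most $\varepsilon$ we obtain
\[
v_u(\mu) \geqslant v_u(\mu') \geqslant v_u(\nu') - \varepsilon
\geqslant v_u(\nu) - L_k(\nu) - \varepsilon.
\]
Hence $d(e) \leqslant d(o) + \sum_{j=1}^k (Q^jD)(a)$. The infimum of $d(o)$
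over the steps from $a$ is $0$. Otherwise, lowering $v_u(a)$ to $(Qv_u)(a)$
would contradict Lemma~\ref{lem:env}(1). Therefore
$D \leqslant \sum_{j=1}^k Q^jD$.

Fix $a$ and let $x_n = r^{-n}(Q^nD)(a)$. The operator $Q$ is monotone and
countably subadditive, so
\[
x_n \leqslant \sum\nolimits_{j=1}^k r^j\,x_{n+j}.
\]
Moreover $0 \leqslant x_n \leqslant r^{-n}\tau_n(a)$, which tends to $0$. If
the sequence had a positive maximum, the inequality would fail at the last
index where it is attained. So $D(a) = x_0 = 0$.

For sharpness, take normal forms $\m T$ and $\m F$ and the two steps
\begin{equation}\label{eq:sharp}
a \to r\,a + (1-r)\,\m T, \qquad a \to r\,a + (1-r)\,\m F.
\end{equation}
Here $\tau_n(a) = r^n$, and both $\m T$ and $\m F$ are limits of $a$. Following
either step by $k$ applications of the other gives
$r^{k+1}a + (1-r)\,\m T + (1-r)\,\m F$. For $k = \infty$ this holds in the
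limit, and \eqref{eq:sharp} is Faggian's counterexample.

To obtain exact joins for $k = \infty$, let $s_i = \frac12 + 4^{-i-1}$ for
$i \geqslant 0$ and take
\begin{equation}\label{eq:exact}
a_i \to s_i\,a_{i+1} + (1-s_i)\,\m T, \qquad
a_i \to s_i\,a_{i+1} + (1-s_i)\,\m F.
\end{equation}
Since $\prod_i 2s_i < 2$, we have $\tau_n(a_i) \leqslant 2\cdot2^{-n}$. Again
$\m T$ and $\m F$ are both limits. As $s_i > 1 - s_i$, finitely many further
full steps after the peak at $a_i$ move a mass $z \geqslant 1 - s_i$ to normal
forms. After the first step, send all of it to $\m F$. After the second, send
$1 - s_i$ to $\m T$ and the rest to $\m F$. The results coincide.
\end{proof}

\section{Labelings for Term Rewriting}\label{sec:terms}

A \emph{probabilistic term rewrite system} (PTRS) $\PP$ over a countable
many-sorted signature is a set of rules $l \to p_1 r_1 + \dots + p_n r_n$. The
$p_j$ are positive with sum $1$, and each $l \to r_j$ is a rewrite rule. These
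rules $l \to r_j$ form a TRS $\RR$, the \emph{support} of $\PP$, and the $r_j$
are called \emph{outcomes}. We call $\PP$ (left-)linear if $\RR$ is. A step is
given by a term, a position, and a rule, and has the form
$C[l\sigma] \to \sum_j p_j\,C[r_j\sigma]$. Critical peaks arise from
overlapping left-hand sides in the usual way.

\subsection{Critical peaks}

Copying a coin before tossing it differs from copying the result, so
duplication has to be restricted. We call $\PP$ \emph{safe} if, whenever a
variable occurs more than once in an outcome, no term of its sort contains a
redex of a rule with several outcomes. Linear systems are safe.

Let $o$ and $e$ be distinct steps from the same term that do not overlap
critically. In each outcome of $o$ the redex of $e$ has a set of descendants. A
step that contracts one of them, possibly after others have been contracted, is
a \emph{copy} of $e$ after $o$. The copy is \emph{duplicated} if that set has
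more than one element. The next definition adapts the conditions
of~\cite{ZFM15}.

\begin{definition}
A labeling is \emph{weakly admissible} if
\begin{enumerate}
\item the weight of a step depends only on its rule,
\item the relations $\ell(e) \geqslant \ell(e')$ and $\ell(e) > \ell(e')$ are
preserved when the same context and substitution are applied to both steps, and
\item $\ell(e) \geqslant \ell(e')$ for every copy $e'$ of $e$ after $o$.
\end{enumerate}
It is \emph{admissible} if moreover $\ell(o) > \ell(e')$ for every duplicated
copy $e'$ of $e$ after $o$.
\end{definition}

\begin{theorem}\label{thm:cp}
A safe left-linear PTRS is limit confluent if its critical peaks are decreasing
for an admissible labeling and $h = 1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sound} it suffices to show that every local peak of
distinct steps $o\colon t \to \nu$ and $e\colon t \to \mu$ is decreasing.

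If the positions are parallel, contract the copy of $e$ in every outcome of $o$
and vice versa. Each side is one parallel step $P$ of mass $1$, and the results
agree. Conditions~1 and~3 of admissibility make both sides residuals.

Suppose $o$ rewrites $t = C[l\sigma]$ by $l \to \sum_j p_j r_j$, and $e$ lies
below the variable $x$ of $l$. Write $\mu = \sum_i q_i\,C[l\sigma_i]$, where
$\sigma_i$ differs from $\sigma$ only at $x$. This uses left-linearity. One
parallel step of copies of $o$ leads from $\mu$ to
\[
\sum\nolimits_{i,j} q_i\,p_j\,C[r_j\sigma_i].
\]
From $\nu$ we reach the same distribution, treating each outcome
$C[r_j\sigma]$ separately.
\begin{itemize}
\item If $x$ does not occur in $r_j$, no step is needed.
\item If $x$ occurs once, the copy of $e$ is put into $P$.
\item If $x$ occurs several times then $e$ has a single outcome, by safety. Its
copies have labels smaller than $\ell(o)$ and are put into $R_1$.
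\end{itemize}
Again both sides are residuals.

Otherwise the peak is the image of a critical peak under a map
$s \mapsto C[s\sigma]$. This map preserves masses, weights, and comparisons of
labels, and it does not increase distances. So it preserves decreasingness.
\end{proof}

The rule labeling of~\cite{vO08} and the labeling by relative termination
of~\cite{HM11,ZFM15} meet these conditions, and they can be combined as
in~\cite{ZFM15}. In the lexicographic product, $(x_1,x_2) > (y_1,y_2)$ holds if
$x_1 >_1 y_1$, or if $x_1 \geqslant_1 y_1$ and $x_2 >_2 y_2$. The preorder is
defined likewise, with $\geqslant_2$ in place of $>_2$.

\begin{lemma}\label{lem:labelings}
Fix weights for the rules.
\begin{enumerate}
\item Labeling each step by a natural number assigned to its rule is weakly
admissible. It is admissible if a rule that duplicates a variable $x$ has a
larger number than every rule with a redex in a term of the sort of $x$.
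\item Let $\mathcal S \subseteq \RR$ be such that $\mathcal S/\RR$ terminates.
Labeling each step by its source, with ${\geqslant} = {\to_\RR^*}$ and
${>} = {\to_{\mathcal S/\RR}^+}$, is weakly admissible. It is admissible if
$\mathcal S$ contains all duplicating rules of $\RR$.
\item The lexicographic product of weakly admissible labelings is weakly
admissible. It is admissible if the first factor is.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A copy uses the same rule as the original step.

2. Both relations are closed under contexts and substitutions. The source of a
copy is an $\RR$-reduct of the common source of $o$ and $e$. For a duplicated
copy, this reduction begins with a duplicating rule.

3. The product is again a compatible pair of a preorder and a well-founded
order. Conditions~2 and~3 hold componentwise, and a strict decrease in the
first component is a strict decrease in the product.
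\end{proof}

\begin{example}
In Example~\ref{ex:coins}, label rules 1 and 3 by $1$ and all others by $0$.
The two critical peaks are closed by
\begin{align*}
\m{cmp}(\m{bias},\m{bias}) &\To^*
\tfrac29\m T + \tfrac29\m F + \tfrac59\m{fair} \To
\tfrac12\m T + \tfrac12\m F,\\
\m{sel}(\m{fair},\m{fair}) &\To^*
\tfrac12\m T + \tfrac14\m F + \tfrac14\m{bias} \To
\tfrac23\m T + \tfrac13\m F.
\end{align*}
All steps used have label $0$ and are free. The system is linear, so it is
limit confluent by Theorem~\ref{thm:cp}.
\end{example}

The next example uses condition~3 of Definition~\ref{def:dec} in an essential
way.

\begin{example}\label{ex:weights}
Take the six rules $x \to \frac12\,\m 0 + \frac12\,\m s(y)$ where $(x,y)$
ranges over
\[
(\m b,\m c),\quad (\m c,\m b),\quad (\m b,\m b'),\quad (\m c,\m c'),\quad
(\m b',\m b'),\quad (\m c',\m c').
\]
Give all rules the same label and weight, and let $\theta = \frac12$. Both
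targets of the critical peak at $\m b$ reduce in two parallel steps to
\[
\tfrac12\,\m 0 + \tfrac14\,\m s(\m 0) + \tfrac18\,\m s^2(\m 0) +
\tfrac18\,\m s^3(\m b').
\]
On each side the two steps have masses $\frac12$ and $\frac14$, and
$\frac12 + \frac14/\theta = 1$. The peak at $\m c$ is symmetric, so
Theorem~\ref{thm:cp} applies.
\end{example}

\subsection{Innermost rewriting}

A step is \emph{innermost} if all proper subterms of its redex are normal
forms. A PTRS is \emph{innermost AST} if its innermost steps form an AST
system. It is an \emph{overlay} system if all critical overlaps are at the
root. Let $E_0 = 0$, and let $E_{n+1}(t)$ be the supremum of $1 + E_n(\mu)$
over the innermost steps $t \to \mu$, with value $0$ on normal forms. Then
$E = \sup_n E_n$ is the maximal expected number of innermost steps.

Gramlich~\cite{G95} proved that a locally confluent overlay TRS terminates if
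it is innermost terminating. The next theorem answers the question
of~\cite{KFG24} whether this extends to linear PTRSs.

\begin{theorem}\label{thm:neg}
There are finite, linear, locally confluent overlay systems $\PP_1$ and $\PP_2$
that are innermost AST but not AST. In addition, $\PP_1$ is limit confluent,
and in $\PP_2$ the value $E(t)$ is finite for every term $t$.
\end{theorem}
\begin{proof}
Both systems contain the rules
\begin{align*}
\m{go} &\to \m{toss}(\m{ask}) &
\m{wantT}(\m T) &\to \m{go}\\
\m{toss}(x) &\to \tfrac12\,\m{wantT}(x) + \tfrac12\,\m{wantF}(x) &
\m{wantF}(\m F) &\to \m{go}.
\end{align*}
The system $\PP_1$ has the further rules
\[
\m{ask} \to \tfrac12\,\m T + \tfrac12\,\m{snd}(\m{go},\m F), \quad
\m{ask} \to \tfrac12\,\m{snd}(\m{go},\m T) + \tfrac12\,\m F, \quad
\m{snd}(x,y) \to y,
\]
and $\PP_2$ has the further rules
\[
\m{ask} \to \tfrac34\,\m{ask} + \tfrac14\,\m T, \qquad
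\m{ask} \to \tfrac34\,\m{ask} + \tfrac14\,\m F.
\]
The only critical peak is at $\m{ask}$. In $\PP_1$ both targets reduce in one
parallel step to $\frac12\m T + \frac12\m F$, so Theorem~\ref{thm:cp} applies
with a single label. In $\PP_2$ the peak is joined as in \eqref{eq:exact},
because $\frac34 > \frac14$. All other peaks have the exact joins given in the
proof of Theorem~\ref{thm:cp}. Hence both systems are locally confluent.

Consider the scheduler that contracts $\m{toss}$ before $\m{ask}$, and then
uses the first rule for $\m{ask}$ below $\m{wantT}$ and the second below
$\m{wantF}$. In $\PP_1$ each outcome contains $\m{go}$ or rewrites to
$\m{go}$. In $\PP_2$ each outcome is unchanged or rewrites to $\m{go}$.
Continuing in this way, a normal form is never reached. So neither system is
AST.

An innermost scheduler must evaluate $\m{ask}$ before $\m{toss}$. The term
$\m{toss}(\m T)$ or $\m{toss}(\m F)$ then leads to a normal form or back to
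$\m{go}$, with probability $\frac12$ each. For $\PP_1$ let $q$ be the infimum
of the probabilities that $\m{go}$ terminates under innermost schedulers.
Either rule for $\m{ask}$ yields $\m T$ or $\m F$ at once with probability
$\frac12$, and otherwise after one evaluation of $\m{go}$. Hence
$q \geqslant ((1+q)/2)^2$, which means $(1-q)^2 \leqslant 0$. So $q = 1$. In
$\PP_2$ the same analysis gives $E(\m{ask}) = 4$ and $E(\m{go}) = 13$.

In an arbitrary start term, each symbol occurrence is contracted at most once,
with normal arguments. Normalizing the result takes at most one evaluation of
$\m{go}$ and, in expectation, a bounded number of other steps. Thus $\PP_1$ is
innermost AST, and $E$ is finite for $\PP_2$.
\end{proof}

If the two additional properties in Theorem~\ref{thm:neg} hold together, then
Gramlich's theorem is recovered in quantitative form. By
Theorem~\ref{thm:cp}, the confluence hypothesis can be established on critical
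peaks.

\begin{theorem}\label{thm:pos}
Let $\PP$ be a linear limit confluent overlay system with $E(t)$ finite for all
$t$. Then the expected number of steps from $t$ is at most $E(t)$ under every
scheduler. In particular, $\PP$ is AST.
\end{theorem}
\begin{proof}
We have $E(s) \geqslant 1 + E(\mu)$ for innermost steps $s \to \mu$. As $E$ is
finite, every sequence of full innermost steps from $s$ has a limit of
mass~$1$. By Lemma~\ref{lem:un} this limit is $v(s)$. We first show
\begin{equation}\label{eq:decomp}
E(C[s]) = E(s) + \sum\nolimits_u v_u(s)\,E(C[u]).
\end{equation}
Denote the right-hand side by $\Phi(C,s)$.

An innermost reduction $s \To^* m$ is also innermost inside $C$. So $E(C[s])$
is at least its expected number of steps plus $\sum_{u \in \NF} m(u)E(C[u])$.
Choose a reduction with nearly $E(s)$ expected steps and continue it by full
innermost steps. In the limit this yields $E(C[s]) \geqslant \Phi(C,s)$.

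For the converse we prove $E_n(C[s]) \leqslant \Phi(C,s)$ by induction on $n$.
If $s$ is a normal form then $\Phi(C,s) = E(C[s])$. Otherwise an innermost step
of $C[s]$ lies inside $s$ or parallel to it.
\begin{itemize}
\item For a step $s \to \sum_j p_j s_j$, harmonicity of the $v_u$ gives
$1 + \sum_j p_j\Phi(C,s_j) \leqslant \Phi(C,s)$.
\item A step $C[s] \to \sum_j p_j\,C_j[s]$ parallel to $s$ is also an innermost
step of each $C[u]$. As $v(s)$ has mass $1$, we get
$1 + \sum_j p_j\Phi(C_j,s) \leqslant \Phi(C,s)$.
\end{itemize}
This proves \eqref{eq:decomp}.

Now take a rule $l \to \sum_j p_j r_j$ and a substitution $\sigma$. Let $\xi$
be the random substitution that maps the variables $x$ of $l$ independently to
normal forms with distribution $v(x\sigma)$. For a linear term $t$ whose
variables occur in $l$, repeated use of \eqref{eq:decomp} gives
\[
E(t\sigma) = \sum\nolimits_{x \text{ in } t} E(x\sigma) +
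\mathbb{E}\,[E(t\xi)].
\]
Since $\PP$ is an overlay system, $l\xi$ is an innermost redex. Hence
$E(l\xi) \geqslant 1 + \sum_j p_j E(r_j\xi)$. Applying the formula to $l$ and
to the $r_j$ we obtain
\[
E(l\sigma) \geqslant 1 + \sum\nolimits_j p_j\,E(r_j\sigma).
\]
By \eqref{eq:decomp} and harmonicity of the $v_u$, this inequality is preserved
by contexts. So $E(t) \geqslant 1 + E(\mu)$ holds for every step $t \to \mu$,
and summing along a reduction proves the claim.
\end{proof}

\section{Assessment}\label{sec:assess}

\subsection{Interrelationships}

The condition $\theta < 1$ is necessary. With a single label and unit weights,
the system \eqref{eq:sharp} has $c(P) + c(R_2) = r + \dots + r^k = 1$. It would
be decreasing for $\theta = 1$, but it is not limit confluent.

Newman's lemma for terminating systems is obtained from decreasing diagrams by
labeling steps with their sources. Weights play the same role under geometric
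termination. Suppose $\eta \geqslant 0$ is at least $1$ on reducible elements
and $\eta(\mu) \leqslant r\,\eta(a)$ for all steps $a \to \mu$, with
$0 < r < r_k$. Use a single label and let the weight of a step be the value of
$\eta$ at its source. A reduction of length at most $k$ from the target of a
step from $a$ then has weight at most $(r + \dots + r^k)\,\eta(a)$. So the
peaks of a $k$-joinable system are decreasing with $\theta = r + \dots + r^k$.
Theorem~\ref{thm:newman} pushes this to the exact threshold. It does not apply
to Example~\ref{ex:coins}, which is not AST.

The approximation in Corollary~\ref{cor:approx} cannot be avoided, even when
all local joins are exact. In Example~\ref{ex:weights} the term $\m b$ reduces
to $\frac12\m 0 + \frac12\m s(\m b')$ and to
$\frac12\m 0 + \frac14\m s(\m 0) + \frac14\m s^2(\m c')$. Every reduct of the
former contains $\m b'$, and no reduct of the latter does.

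\subsection{Related work}

The closest results are those of D\'iaz-Caro and Mart\'inez~\cite{DM18} and
Faggian~\cite{F22}. As far as limits are concerned, their diamond criteria are
the case of Theorem~\ref{thm:sound} with one label and empty $R_1$ and $R_2$.
The version of Newman's lemma in~\cite{DM18} is the case where steps are
labeled by their sources. The criteria of~\cite{DM18} establish exact
confluence of distributions, so they cannot handle Example~\ref{ex:weights}.
Random descent says more than $\UN$ about the systems to which it applies, but
it fails for Example~\ref{ex:coins}. Kirkeby and Christiansen~\cite{KC17}
study the different problem of almost-sure convergence to a single normal form.

Our parallel steps may split the mass of an element, as in~\cite{DM18}, whereas
\cite{F22,KFG24} rewrite multidistributions. Every reduction in their sense
induces one in ours, and the strategy in the proof of
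Theorem~\ref{thm:complete} attains the greatest limit without splitting. Hence
the positive results hold in those settings too. Among the counterexamples,
only the exact joins in \eqref{eq:exact} and $\PP_2$ use splitting. The
question in~\cite{KFG24} refers to \cite{DM18,F22} for local confluence, and
the critical peak of $\PP_1$ closes in one step without splitting.
Theorem~\ref{thm:pos} extends the transfer of expected runtime bounds
in~\cite{KG24} from non-overlapping to limit confluent overlay systems.

When every target is a single element, Corollary~\ref{cor:approx} gives van
Oostrom's theorem~\cite{vO94} for countable systems, with a different proof.
Theorem~\ref{thm:complete} is the counterpart of the two-label theorem of
Endrullis, Klop, and Overbeek~\cite{EKO20}, with Ornstein's strategy in the
role of their spanning tree. Completeness for uncountable systems without
probabilities was recently proved in~\cite{EIR26}. The design of admissible
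labelings, their lexicographic combination, and the use of sorts and relative
termination to control duplication are taken from~\cite{ZFM15}. The weights,
the approximate joins, and the proof of Theorem~\ref{thm:sound} are, to our
knowledge, new.

\section{Conclusion}\label{sec:concl}

We characterized limit confluence of countable probabilistic systems by a
condition on local peaks, and determined the rate of termination below which
joinability alone suffices. This answers Faggian's questions. For safe
left-linear systems, admissible labelings reduce the condition to critical
peaks. Gramlich's theorem fails for almost-sure termination, but it holds for
bounded expected runtime once local confluence is replaced by limit confluence.

The criteria have not been implemented. For fixed labels, fixed joins, and
fixed $\theta$, the conditions on the weights are linear inequalities, which
makes automation a natural next step. Critical peak criteria for systems that
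are not left-linear, or that duplicate probabilistic redexes, remain open.

\end{document}
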